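\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,amsmath}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{pro}[de]{Proposition}
\newtheorem{lemm}[de]{Lemma}
\newtheorem{co}[de]{Corollary}
\newtheorem{theol}{Theorem}
\renewcommand{\thetheol}{\Alph{theol}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\rep}{Re}
\DeclareMathOperator{\imp}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcJ}{\mathcal J}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}

\title{A circle theorem for the Birkhoff normal form of the Euler top}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Euler top describes the free motion of a rigid body. At a steady rotation, the coefficients of its Birkhoff normal form are polynomials in one inertia parameter. Fran\c{c}oise, Garrido \& Gallavotti proved that the coefficients of the inverse normal form have all their roots on the unit circle, as in the Lee--Yang theorem, and left open whether the normal form itself has this property.

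We prove that it does, in every order. We first locate the roots of the coefficients of the semi-global symplectic invariant, by continuing a ratio of two periods to complex moments of inertia. A differential identity then carries the result over to the normal form. We also obtain the limiting distribution of the roots and the exact radius of convergence of the normal form at each of the three axes.
\end{abstract}

\maketitle

\section{Introduction}

Near a non-degenerate equilibrium, a Hamiltonian with one degree of freedom can be written as a power series in the action. This series, the Birkhoff normal form, is a symplectic invariant. When the equilibrium is hyperbolic, a neighbourhood of the separatrix carries a further, semi-global invariant, cf.\ Dufour \& Molino \& Toulet \cite{DMT}. For algebraic systems both series can be computed to any given order. Properties that hold in all orders are harder to establish, because both are defined by inverting an Abelian integral.

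\subsection*{The Euler top}
Consider the Hamiltonian
\[ H=\frac12\left(\frac{p_1^2}{I_1}+\frac{p_2^2}{I_2}+\frac{p_3^2}{I_3}\right) \]
on the unit sphere with its area form. The moments of inertia are distinct and are not ordered, so $(0,0,1)$ may represent any of the three steady rotations. Put
\begin{equation}\label{par}
A_i:=\frac1{I_i}-\frac1{I_3}\quad(i=1,2),\qquad \nu^2:=A_1A_2,\qquad x:=\frac{A_1+A_2}{2\nu},\qquad r:=\frac{A_1}{A_2}.
\end{equation}
In terms of the action $J$, the normal form at $(0,0,1)$ is
\begin{equation}\label{nf}
H=\frac1{2I_3}+\frac\nu2\,\mcB(2J),\qquad \mcB(j)=j+\sum_{n\ge1}B_n(x)\,j^{n+1},
\end{equation}
where $B_n$ is a polynomial with the parity of $n$. The corresponding polynomial in $r$ is
\[ \Pi_n(r):=r^{n/2}B_n\Big(\frac{r^{1/2}+r^{-1/2}}2\Big). \]

Fran\c{c}oise, Garrido \& Gallavotti \cite{FGG} studied these polynomials, in a different normalisation, together with the coefficients of the inverse series $\mcB^{-1}$. For the inverse series they proved that all roots lie on the circle $|r|=1$; see also Fran\c{c}oise \& Tarama \cite{FT}. They conjectured a connection with the circle theorem of Lee \& Yang \cite{LY}, and they left open the location of the roots for the normal form itself. The property is special to the top: it fails for the analogous polynomials of ellipsoids of revolution \cite{FGG}. The semi-global invariant of the top was expanded by Papadopoulos \& Dullin \cite{PD}.

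\subsection*{Main results}
Our first result settles the question on the roots of the normal form.

\begin{theol}
For every $n\ge1$ the polynomial $\Pi_n$ has degree $n$ and all its roots lie on the unit circle. The roots are simple, except for a double root at $r=1$ when $n\geq2$.
\end{theol}

We prove this as Theorem \ref{thA}. The method rests on two ideas used by Alonso \& Dullin \& Hohloch \cite{ADH} for the coupled angular momenta. The first, due to Dullin \cite{Du}, is that the normal form is the inverse of the action over the vanishing cycle. The second is that the derivative of the semi-global invariant is the regular part of a quotient of two periods. In \cite{ADH} this quotient is expanded to a finite order. Here we continue it globally, and use the fact that it is a modular parameter whose real part can be controlled.

Let $\si(j)=\sum_{n\ge1}s_n(x)j^n$ be the regular part of the period ratio of the top, cf.\ Definition \ref{defsi}. For $0\le\theta\le\pi$ set
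\begin{equation}\label{psi}
j_*(\theta):=\frac4\pi\arcsin e^{i\theta},\qquad \psi(\theta):=\arg j_*(\theta).
\end{equation}
The function $\psi$ is an increasing homeomorphism of $[0,\pi]$.

\begin{theol}
Define $\theta_{k,n}$ by $\psi(\theta_{k,n})=k\pi/n$. Then $(-1)^ks_n(\cos\theta_{k,n})>0$ for $0\le k\le n$. In particular, $s_n$ has degree $n$ and has $n$ simple roots in $(-1,1)$.
\end{theol}

This is Theorem \ref{thB} below. The next result ties the two series together.

\begin{theol}
For every $n\ge1$ we have $(1-x^2)\,s_n'(x)=2(n+1)(n+2)\,B_{n+1}(x)$.
\end{theol}

The proof is in Theorem \ref{thC}. The identity is an analogue of Matone's relation \cite{Ma} in Seiberg--Witten theory. Theorem A follows from Theorems B and C by Rolle's theorem. The roots are located precisely enough to determine the growth of the coefficients for real tops.

\begin{theol}
For $0<\theta<\frac\pi2$, the proportion of roots of $\Pi_n$ with $|\arg r|\le2\theta$ tends to $2\psi(\theta)/\pi$. If the axes are labelled so that $|r|\le1$, then the radius of convergence of \eqref{nf} in $J$ is
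\[ \frac2\pi\arcsin\sqrt r\quad\text{at a stable rotation},\qquad \frac2\pi\arsinh\sqrt{-r}\quad\text{at the unstable rotation}. \]
\end{theol}

This is proven in Theorem \ref{thD}. The first radius is the action of the separatrix.

\subsection*{Structure of the paper}
Section 2 introduces the two series and proves Theorem C. Section 3 continues the period ratio to two sectors of the $j$-plane. Section 4 deduces Theorems B and A, and Section 5 proves Theorem D. Appendix A collects the classical facts on elliptic integrals that we need, and Appendix B lists the first polynomials.

\section{The normal form and the period ratio}

\subsection{The action over the vanishing cycle}
Let $P_n$ be the Legendre polynomials and let $c_n:=4^{-n}\binom{2n}n$. We define
\begin{equation}\label{J}
\mcJ(h):=\sum_{n\ge0}\frac{c_nP_n(x)}{n+1}\,h^{n+1},\qquad \mcB:=\mcJ^{-1}.
\end{equation}
Brackets $\langle\cdot\rangle$ denote the mean over $t\in[0,2\pi]$.

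\begin{lemm}
The Birkhoff normal form of the top is given by \eqref{nf} and \eqref{J}.
\end{lemm}

\begin{proof}
Suppose first that $A_1,A_2,\nu>0$. The orbit $2H-1/I_3=\nu h$ satisfies $A_1p_1^2+A_2p_2^2=\nu h$. The spherical area that it encloses is $2\pi J$, where
\[ J=\big\langle1-\sqrt{1-h/W}\big\rangle,\qquad W:=(A_1\cos^2t+A_2\sin^2t)/\nu. \]
Laplace's second integral gives $\langle W^{-n-1}\rangle=P_n(x)$, so $2J=\mcJ(h)$. Each coefficient of the formal normal form is obtained by finitely many algebraic operations and is holomorphic in $(A_1,A_2,\nu)$ with $\nu^2=A_1A_2\neq0$. The formula therefore holds for all signs of $A_1,A_2$. At the unstable rotation $\nu$ and $J$ are imaginary.
\end{proof}

Write $x=\frac12(\al+\be)$ with $\al\be=1$, and put
\[ Q(h):=(1-\al h)(1-\be h)=1-2xh+h^2,\qquad w:=\frac{1-\be h}{1-\al h}. \]
The function $F$ in the next lemma is the complete elliptic integral of Appendix A.

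\begin{lemm}\label{basic}
Let $y:=\mcJ'$. For small $h$,
\begin{align}
\mcJ(h)&=\frac{2h}\pi\int_0^1\sqrt{\frac{1-u}{u\,Q(hu)}}\,du,\label{abel}\\
y&=(1-\al h)^{-1/2}F(w),\label{per}\\
(1-x^2)\,\partial_x\mcJ&=h(h-x)\,y+2hQ\,y'.\label{pde}
\end{align}
\end{lemm}

\begin{proof}
For \eqref{abel}, insert $Q(hu)^{-1/2}=\sum P_n(x)h^nu^n$ and integrate term by term. Laplace's first integral gives $P_n(x)=\langle(\al\cos^2t+\be\sin^2t)^n\rangle$. Hence
\[ y=\big\langle\big((1-\al h)\cos^2t+(1-\be h)\sin^2t\big)^{-1/2}\big\rangle, \]
which is \eqref{per}. Since $2(n+1)c_{n+1}=(2n+1)c_n$, the coefficient of $h^{n+1}$ on the right of \eqref{pde} is
\[ c_n\big(2nP_{n-1}-(4n+1)xP_n+(2n+1)P_{n+1}\big)=c_n(xP_n-P_{n+1}), \]
by the three-term recurrence. This is the coefficient on the left, because $(1-x^2)P_n'=(n+1)(xP_n-P_{n+1})$.
\end{proof}

Formula \eqref{abel} exhibits $\mcJ$ as an Abelian integral over the cycle of the curve $z^2=\lambda(h-\lambda)Q(\lambda)$ that vanishes at $h=0$.

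\subsection{The period ratio}
Let $\tau$ be the period ratio and $q=e^{i\pi\tau}$ the nome, cf.\ \eqref{tau}. By \eqref{per} we have $(1-w)F^2=(\be-\al)hy^2$, so \eqref{nome} becomes
\begin{equation}\label{dq}
d\log q=\frac{d\log w}{(\al-\be)\,h\,y^2},\qquad\text{and in particular}\qquad \partial_h\log q=\frac1{hQy^2}.
\end{equation}

\begin{de}\label{defsi}
The \emph{regular part of the period ratio} is the series $\si(j)=\sum_{n\ge1}s_n(x)j^n$ with
\begin{equation}\label{sip}
\si'(j)=\frac{\mcB'(j)^3}{\mcB(j)\,Q(\mcB(j))}-\frac1j.
\end{equation}
\end{de}

By \eqref{dq} and \eqref{nome}, for $\al\ne\be$ and $h=\mcB(j)$ we have
\begin{equation}\label{qsi}
q=\frac{\be-\al}{16}\,j\,e^{\si(j)}.
\end{equation}
At the unstable rotation, $-\log q$ is proportional to the quotient of the real period by the vanishing period. Thus $\si$ is the derivative of the semi-global invariant, up to normalisation and an additive constant.

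Consider the power series whose $n$-th coefficient is a polynomial in $x$ of degree at most $n$ and of the parity of $n$. This class contains $\mcJ(h)/h$ and $Q$, and it is preserved by the operations leading to $\mcB(j)/j$ and $\si$. Hence $B_n$ and $s_n$ are real polynomials of degree at most $n$, with the parity of $n$.

For $x=1$ we have $\mcJ=2-2\sqrt{1-h}$ and $\mcB=j-j^2/4$. Then \eqref{sip} gives $\si'=\frac2{2-j}-\frac1{4-j}$, so
\begin{equation}\label{one}
n\,s_n(1)=2^{1-n}-4^{-n}>0.
\end{equation}

\begin{theo}\label{thC}
We have $(1-x^2)\,\partial_x\si=2\mcB''+x$. Consequently, for $n\geq1$,
\[ (1-x^2)\,s_n'=2(n+1)(n+2)B_{n+1}. \]
\end{theo}

\begin{proof}
The coefficients are polynomials, so we may take $x=\cos\theta$ and $\al=e^{i\theta}$ with $0<\theta<\pi$. At fixed $h$,
\[ (1-x^2)\,\partial_x\log w=-\sin\theta\;\partial_\theta\log w=\frac{(\al-\be)\,h\,(h-x)}{Q}. \]
At fixed $j$ we have $\partial_xh=-\partial_x\mcJ/y$. Therefore \eqref{dq} and \eqref{pde} give
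\[ (1-x^2)\,\partial_x\log q\,\big|_j=\frac{h-x}{Qy^2}-\frac{h(h-x)y+2hQy'}{hQy^3}=-\frac{2y'}{y^3}=2\mcB''. \]
By \eqref{qsi}, the left-hand side equals $(1-x^2)\partial_x\si-x$.
\end{proof}

\section{Continuation of the period ratio}

In this section $0<\theta\le\frac\pi2$, $x=\cos\theta$, $\al=e^{i\theta}$ and $\be=e^{-i\theta}$. Taking the sine of the right-hand side below, one checks that
\begin{equation}\label{jstar}
\frac\pi4\,j_*=\arccos\sqrt{\sin\theta}+i\arsinh\sqrt{\sin\theta}.
\end{equation}
Thus $\rep j_*<2$, and $\psi$ increases strictly from $0$ to $\frac\pi2$ as $\theta$ does. Together with $\psi(\pi-\theta)=\pi-\psi(\theta)$, this proves the claim made after \eqref{psi}. We also need
\begin{equation}\label{psibd}
\psi<\frac\pi4+\frac{3\theta}2.
\end{equation}
This is clear for $\theta>\frac\pi6$. For $\theta\le\frac\pi6$, the real part in \eqref{jstar} is at least $\frac\pi4$ and the imaginary part is less than $2^{-1/2}$, so $\psi<\frac\pi4$.

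\subsection{The action on a covering of the half-plane}
The M\"obius map $h=(1-w)/(\be-\al w)$ takes the unit disc onto the upper half-plane and sends $0$ to $\al$. Write $w=\rho e^{i\phi}$ and consider the simply connected surface
\[ X:=\{(\rho,\phi)\;:\;0<\rho<1,\ |\phi|<2\pi\}. \]
Let $\overline X$ be the closed rectangle with the side $\rho=0$ collapsed to a point, called the vertex. On $\overline X$ we have $h=\infty$ exactly at the two points
\[ e_+:=(1,\,2\pi-2\theta),\qquad e_-:=(1,\,-2\theta). \]
For $\imp h\ge0$ we choose the argument of $1-\al h=\al(\be-h)$ in $(\theta-\pi,\theta)$. We continue $j=\mcJ(h)$ from the point $(1,0)$ to $X$ by
\begin{equation}\label{dj}
dj=(1-\al h)^{-1/2}F(w)\,dh.
\end{equation}
By Lemma \ref{argF}, $j$ is locally biholomorphic on $X$, and also at the points $(1,\phi)\neq e_\pm$ with $|\phi|<2\pi$. The singularities of $F$ at the vertex and at $(1,\pm2\pi)$ are logarithmic, by \eqref{logF}. So $j$ extends to a continuous map $\overline X\to\C\cup\{\infty\}$, finite except possibly at $e_\pm$.

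\begin{lemm}\label{rim}
The map $j$ has the following properties.
\begin{enumerate}
\item[(a)] Its value at the vertex is $j_*$.
\item[(b)] It maps a neighbourhood of $e_+$ in $X$ bijectively onto a neighbourhood of $\infty$ in the quadrant $\{\rep j>-2,\ \imp j>0\}$. The same holds for $e_-$ and the quadrant $\{\rep j<2,\ \imp j>0\}$.
\item[(c)] It maps the arc $\rho=1$, $-2\theta<\phi<2\pi-2\theta$, onto $\R$, with $dj/dh>0$. On the arc $\rho=1$, $\phi>2\pi-2\theta$, we have $\rep j=-2$. On the arc $\rho=1$, $\phi<-2\theta$, we have $\rep j=2$, and $\imp j$ increases to $+\infty$ as $h\to+\infty$.
\end{enumerate}
\end{lemm}

\begin{proof}
The segment from $h=0$ to $h=\al$ lifts to a path from $(1,0)$ to the vertex, along which \eqref{abel} holds. Since $Q(\al u)=(1-u)(1-\al^2u)$, the integral at $h=\al$ equals $\frac4\pi\arcsin\al$. This is (a).

Formula \eqref{abel} also holds for all real $h$. For $h>0$ it gives
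\[ \mcJ(h)-\frac{2\sqrt h}\pi\int_0^\infty\frac{d\lambda}{\sqrt{\lambda Q(\lambda)}}=\frac2\pi\int_0^\infty\Big(\sqrt{(1-u)_+}-1\Big)\frac{h\,du}{\sqrt{uQ(hu)}}. \]
As $Q(\lambda)\ge\lambda^2\sin^2\theta$, dominated convergence applies when $h\to+\infty$. The limit is
\[ \frac2\pi\int_0^\infty\big(\sqrt{(1-u)_+}-1\big)u^{-3/2}du=-2. \]
Replacing $(h,x)$ by $(-h,-x)$ changes the sign of $\mcJ$, so the constant term as $h\to-\infty$ is $+2$. Since $F$ is holomorphic at $e_\pm$, integration of \eqref{dj} now yields
\[ j=-2+\sqrt h\,f_+(1/h)\ \text{ near }e_+,\qquad j=2-\sqrt{-h}\,f_-(1/h)\ \text{ near }e_-. \]
Here $f_\pm$ are holomorphic at $0$, real on the real axis, and satisfy $f_\pm(0)>0$. This proves (b).

On $\rho=1$ we have $\arg F=-\phi/4$. Moreover $\arg(1-\al h)=-\phi_0/2$, where $\phi_0\in(-2\theta,2\pi-2\theta)$ is congruent to $\phi$ modulo $2\pi$. So $dj/dh$ has argument $(\phi_0-\phi)/4$, which equals $0$, $-\frac\pi2$ and $\frac\pi2$ on the three arcs. The expansions at $e_\pm$ fix the constants in (c).
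\end{proof}

\subsection{Images of the radii}
Let $\Gamma_\phi$ be the image under $j$ of the radius of angle $\phi$ in $\overline X$, without the vertex and without $e_\pm$. Put
\[ \ell:=\{uj_*:u>1\},\qquad \Lambda(j):=\imp(e^{-i\psi}j). \]
Thus $\Lambda$ vanishes on the line through $0$ and $j_*$, and is positive on its left.

\begin{lemm}\label{radii}
\begin{enumerate}
\item[(a)] The curve $\Gamma_0$ does not meet the ray $\ell$.
\item[(b)] We have $\Lambda>0$ on $\Gamma_{2\pi}$ and on $\Gamma_{-2\theta}$.
\item[(c)] If $\theta<\frac\pi2$, then $\Lambda<0$ and $\imp j\le\imp j_*$ on $\Gamma_{\pi-2\theta}$ and on $\Gamma_{-\pi-2\theta}$.
\end{enumerate}
\end{lemm}

\begin{proof}
We run through $\Gamma_0$ from $0$ to $j_*$, so that $w$ decreases from $1$ to $0$. By \eqref{dj},
\[ dj=(\be-\al)^{1/2}(\be-\al w)^{-3/2}F(w)\,(-dw),\qquad F(w)>0. \]
The point $\be-\al w$ moves along a segment, and its argument increases from $-\frac\pi2$ to $-\theta$. So the direction $\gamma:=\arg dj$ decreases from $\frac\pi2$ to $\frac{3\theta}2-\frac\pi4$; it is constant if $\theta=\frac\pi2$. By \eqref{psibd} we have $|\gamma-\psi|<\frac\pi2$. Hence $\rep(e^{-i\psi}j)$ increases along $\Gamma_0$ up to the value $|j_*|$, which proves (a). Also, $d\Lambda$ can change sign only from positive to negative, and $\Lambda$ vanishes at both ends. So $\Lambda\ge0$ on $\Gamma_0$.

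By \eqref{logF}, on the radius $\phi=2\pi$ the function $F$ equals $F(\rho)-2iG(\rho)$. Therefore
\[ j(\rho,2\pi)=j(\rho,0)+2i\int\frac GF\,dj, \]
where the integral runs along $\Gamma_0$ from $j(\rho,0)$ to $j_*$. There $G/F>0$ and $\rep(e^{-i\psi}dj)>0$. It follows that $\Lambda>0$ on $\Gamma_{2\pi}$.

The other three radii lie over the vertical line $\rep h=x$. The radius $\phi=-2\theta$ runs upwards from $h=\al$, and the other two run downwards from $h=\al$ to $h=x$. On this line $\arg(1-\al h)=\theta-\frac\pi2$, so
\[ \arg\frac{dj}{dh}=\frac\pi4-\frac\theta2+\arg F. \]
Lemma \ref{argF} then bounds the direction in which each curve moves away from $j_*$:
\[
\begin{array}{c|c|c}
\phi&\arg F&\arg dj\\\hline
-2\theta&(0,\frac\theta2]&(\frac{3\pi}4-\frac\theta2,\frac{3\pi}4]\\[2pt]
\pi-2\theta&[\frac\theta2-\frac\pi4,0)&[-\frac\pi2,-\frac\pi4-\frac\theta2)\\[2pt]
-\pi-2\theta&(0,\frac\pi4+\frac\theta2]&(-\frac\pi4-\frac\theta2,0]
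\end{array}
\]
In the first row $\arg dj-\psi\in(0,\pi)$, which completes (b). The last two rows concern $\theta<\frac\pi2$. There $\arg dj\in[-\frac\pi2,0]$ and $0<\psi<\frac\pi2$, which gives (c).
\end{proof}

\subsection{The two sectors}
The ray through $j_*$ divides the closed upper half-plane into the closed sectors
\[ S_1:=\{0\le\arg j\le\psi\},\qquad S_2:=\{\psi\le\arg j\le\pi\}. \]

\begin{pro}\label{cont}
For $k=1,2$ the germ $\si$ continues analytically to a function $\si_k$ on $S_k\setminus\{j_*\}$, and:
\begin{enumerate}
\item[(a)] $\si_k$ is real on the real axis, and $\si_1=\si_2$ on the segment $[0,j_*)$;
\item[(b)] $|\si_k(j)|\le C\log(2+|j|)$ for some constant $C$;
\item[(c)] $\imp(\si_2-\si_1)>0$ on the ray $\ell$.
\end{enumerate}
\end{pro}

\begin{proof}
In view of \eqref{qsi}, we construct continuations $\tau_k$ of $\tau$ as a function of $j$ and set
\begin{equation}\label{sitau}
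\si_k:=i\pi\tau_k-\log\Big(\frac{\sin\theta}8\,j\Big)+\frac{i\pi}2,\qquad0\le\arg j\le\pi.
\end{equation}
We use the following observation twice. Let $Z\subset X$ be given by an open interval of values of $\phi$, and let $U$ be a component of $\C\setminus j(\partial Z)$. Then $j$ is a proper local homeomorphism from $Z\cap j^{-1}(U)$ to $U$, so all points of $U$ have the same number of preimages in $Z$. If this number is one, then $j$ has a holomorphic inverse on $U$. By uniqueness of the preimage, it coincides with every local inverse whose values lie in $Z$.

\emph{Step 1: the sector $S_1$.} Take
\[ Z_1:=\{-2\theta<\phi<2\pi\},\qquad V_1:=\{0<\arg j\le\psi\}\setminus\{j_*\}. \]
The finite part of $j(\partial Z_1)$ lies in the union of $\{j_*\}$, $\Gamma_{2\pi}$, $\Gamma_{-2\theta}$, the real axis and the line $\rep j=-2$. By Lemma \ref{radii}(b) and since $\psi\le\frac\pi2$, it avoids the connected set $V_1$. A large point of argument $\psi/2$ has real part greater than $2$, so by Lemma \ref{rim}(b) it has exactly one preimage. Hence $j$ has a holomorphic inverse near $V_1$, and composing with $\tau$ defines $\tau_1$.

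Near $0$ this inverse is $h=\mcB(j)$. By Lemma \ref{rim}(c) it extends across the positive real axis, with values on the arc $\rho=1$, $\phi>0$. There $\rep\tau_1=-\frac12$ by Lemma \ref{maptau}.

The lift of $\ell$ is a connected curve that tends to $e_+$. By Lemma \ref{radii}(a) it does not meet the radius $\phi=0$. So $\phi>0$ along it, and Lemma \ref{maptau} gives
\begin{equation}\label{neg}
\rep\tau_1<0\quad\text{on }\ell.
\end{equation}

\emph{Step 2: the sector $S_2$ for $\theta<\frac\pi2$.} Take
\[ Z_2:=\{-\pi-2\theta<\phi<\pi-2\theta\},\qquad V_2:=\{\psi\le\arg j<\pi,\ \rep j<2\}\setminus\{j_*\}. \]
The finite part of $j(\partial Z_2)$ lies in the union of $\{j_*\}$, $\Gamma_{\pi-2\theta}$, $\Gamma_{-\pi-2\theta}$, the real axis and the line $\rep j=2$. By Lemma \ref{radii}(c) it avoids the connected set $V_2$. The closure of $Z_2$ contains $e_-$ but not $e_+$, so large points of argument $\frac{3\pi}4$ have exactly one preimage. This defines an inverse of $j$ near $V_2$, and hence $\tau_2$. As before, the inverse equals $\mcB$ near $0$ and extends across the negative real axis, where $\rep\tau_2=\frac12$.

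By Lemmas \ref{rim}(c) and \ref{radii}(c), the arc $\rho=1$, $-\pi-2\theta<\phi<-2\theta$, covers all points with $\rep j=2$ and $\imp j>\imp j_*$. Along it $dj/dh$ has argument $\frac\pi2$, so $Z_2$ is mapped to the left of this line. Since $\rep j_*<2$, these points include the whole intersection of the line with $S_2$. So $\tau_2$ extends to this intersection, and $\rep\tau_2=\frac12$ there.

If $j\in S_2$ and $\rep j>2$, then $4-\bar j\in V_2$. Schwarz reflection therefore extends $\tau_2$ to the rest of $S_2$:
\[ \tau_2(j):=1-\overline{\tau_2(4-\bar j)}. \]
Since $|\rep\tau|<\frac12$ on $X$, we have $\rep\tau_2\ge\frac12$ wherever $\rep j\ge2$. The part of $\ell$ with $\rep j<2$ lifts to a connected curve that avoids $\phi=0$ and ends at a point with $\phi<-2\theta$. So $\phi<0$ along it, and altogether
\begin{equation}\label{pos}
\rep\tau_2>0\quad\text{on }\ell.
\end{equation}

\emph{Step 3: the sector $S_2$ for $\theta=\frac\pi2$.} Now $x=0$, the series $\si$ is even with real coefficients, and $\psi=\frac\pi2$. We put $\tau_2(j):=-\overline{\tau_1(-\bar j)}$. By \eqref{sitau} this means $\si_2(j)=\overline{\si_1(-\bar j)}$, which continues $\si$. Then \eqref{pos} follows from \eqref{neg}.

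\emph{Step 4: conclusion.} By \eqref{sitau},
\[ \imp\si_k=\pi\rep\tau_k-\arg j+\frac\pi2. \]
This vanishes on the real axis. Both $\si_1$ and $\si_2$ continue the same germ along $[0,j_*)$, so (a) holds. By Lemma \ref{maptau}, $\tau$ is unbounded on $X$ only near $(1,0)$, where $j\to0$. The points $4-\bar j$ used in Step 2 have imaginary part at least $2\tan\psi$. So $\tau_k$ is bounded outside every neighbourhood of $0$, which gives (b). Finally, (c) follows from \eqref{neg} and \eqref{pos}.
\end{proof}

\section{The roots of the coefficients}

The jump across $\ell$ determines all coefficients of $\si$.

\begin{lemm}\label{cauchy}
For $0<\theta\le\frac\pi2$ and $n\ge1$,
\[ s_n(\cos\theta)=\frac1\pi\imp\left(j_*^{-n}\int_1^\infty(\si_2-\si_1)(uj_*)\,\frac{du}{u^{n+1}}\right). \]
\end{lemm}

\begin{proof}
The series $\si$ has real coefficients. Hence $\pi s_n$ is the imaginary part of the integral of $\si(j)j^{-n-1}dj$ over a small upper semicircle about $0$. Split the semicircle at the argument $\psi$ and apply Cauchy's theorem in each of the two sectors. By Proposition \ref{cont}(b), neither $j_*$ nor $\infty$ contributes.

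The integrals along the real axis are real, and those along the segment $(0,j_*)$ cancel, by Proposition \ref{cont}(a). What remains is the integral of $(\si_2-\si_1)j^{-n-1}dj$ outwards along $\ell$.
\end{proof}

\begin{theo}\label{thB}
For $0\le k\le n$ we have $(-1)^ks_n(\cos\theta_{k,n})>0$. The polynomial $s_n$ has degree $n$ and has exactly one root, which is simple, between any two consecutive points $\cos\theta_{k,n}$.
\end{theo}

\begin{proof}
The case $k=0$ is \eqref{one}. Let $0<k\le n/2$ and $\theta=\theta_{k,n}$. Then $0<\theta\le\frac\pi2$ and $j_*^{-n}=(-1)^k|j_*|^{-n}$. By Lemma \ref{cauchy} and Proposition \ref{cont}(c),
\[ (-1)^ks_n(\cos\theta)=\frac1{\pi|j_*|^n}\int_1^\infty\imp(\si_2-\si_1)(uj_*)\,\frac{du}{u^{n+1}}>0. \]
The case $k>n/2$ follows from $\theta_{n-k,n}=\pi-\theta_{k,n}$ and the parity of $s_n$. We have found $n$ changes of sign of a polynomial of degree at most $n$, so these account for all its roots.
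\end{proof}

\begin{theo}\label{thA}
For $n\ge1$ the polynomial $B_n$ has degree $n$ and has $n$ simple roots in $[-1,1]$, which include $\pm1$ if $n\ge2$. The polynomial $\Pi_n$ has degree $n$ and all its roots lie on the unit circle. They are simple, except for a double root at $1$ when $n\ge2$.
\end{theo}

\begin{proof}
We have $B_1=-x/4$. Let $n\ge2$. By Theorem \ref{thB} and Rolle's theorem, $s_{n-1}'$ has degree $n-2$ and has $n-2$ simple roots in $(-1,1)$. By Theorem \ref{thC}, $B_n$ is a non-zero multiple of $(1-x^2)s_{n-1}'$. This proves the first statement.

By parity, $B_n$ is a constant times a product of factors $x^2-\cos^2\vartheta$ with distinct $\vartheta\in[0,\frac\pi2)$, together with a factor $x$ if $n$ is odd. For $x=\frac12(r^{1/2}+r^{-1/2})$ we have
\[ 4r\,(x^2-\cos^2\vartheta)=(r-e^{2i\vartheta})(r-e^{-2i\vartheta}),\qquad2r^{1/2}x=r+1. \]
The second statement follows.
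\end{proof}

\begin{co}
At a stable rotation of a triaxial top, no coefficient $B_n$ vanishes. The same holds at the unstable rotation, unless $A_1+A_2=0$. In that case $B_n$ vanishes exactly for odd $n$.
\end{co}

\begin{proof}
For a triaxial top $r$ is real and $r\neq1$. So it lies on the unit circle only if $r=-1$.
\end{proof}

\section{Distribution of the roots and radius of convergence}

Let $\mu$ be the probability measure on $[-1,1]$ defined by $\mu([\cos\theta,1])=\psi(\theta)/\pi$.

\begin{theo}\label{thD}
The normalised counting measures of the roots of $B_n$ converge weakly to $\mu$. Let $x=\frac12(v+v^{-1})$, where either $0<|v|<1$ or $v=i$. Then the radius of convergence of $\mcB$ is $\frac4\pi|\arcsin v|$.
\end{theo}

Theorem D follows, because we may take $v^2=r$ and because $j=2J$.

\begin{proof}
The points $\cos\theta_{k,n}$ divide $[-1,1]$ into intervals of measure $1/n$, and each contains one root of $s_n$. The roots of $B_{n+1}$ interlace with those of $s_n$. This gives the weak convergence.

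Let $b_n$ be the leading coefficient of $B_n$. For $x\notin[-1,1]$, that is, for $0<|v|<1$, we obtain
\begin{equation}\label{pot}
\frac1n\log|B_n(x)|=\frac1n\log|b_n|+\int\log|x-\xi|\,d\mu(\xi)+o(1).
\end{equation}
On the half-plane $\imp x>0$, compare the holomorphic functions
\[ \int\log(x-\xi)\,d\mu(\xi)\qquad\text{and}\qquad-\log\arcsin v. \]
Their imaginary parts are bounded and have the same boundary values: $0$ for $x\ge1$, $\psi(\theta)$ for $x=\cos\theta$, and $\pi$ for $x\le-1$. So the functions differ by a constant. By \eqref{pot}, symmetry and continuity, the radius of convergence is $c\,|\arcsin v|$ for all $x\notin[-1,1]$, with some $c\in[0,\infty]$ independent of $x$.

To find $c$, take $0<v<1$, so that $x>1$. Formula \eqref{abel} shows that $\mcJ(h)$ tends to $j_0:=\frac4\pi\arcsin v$ as $h\to v$. By \eqref{per}, $\mcJ'>0$ on $[0,v)$. Hence $\mcB$ is analytic along $[0,j_0)$. By \eqref{one} and Theorems \ref{thC} and \ref{thB}, we have $B_n(x)<0$ for all $n\ge1$. Pringsheim's theorem \cite[\S7.21]{Ti} states that a power series with coefficients of one sign is singular at the positive point of its circle of convergence. So the radius is at least $j_0$.

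On the other hand, by \eqref{per} and \eqref{logF}, the product $\mcB'(j)\log|v-\mcB(j)|$ has a finite non-zero limit as $j\to j_0$. If $\mcB$ were analytic at $j_0$, this product would tend to $0$ or $\infty$. So the radius equals $j_0$, and $c=4/\pi$.

It remains to treat $v=i$, where $x=0$ and $\theta=\frac\pi2$. Step 1 in the proof of Proposition \ref{cont} continues $\mcB$ to the closed first quadrant without $j_*$. The continuation is real on the positive axis and imaginary on $[0,j_*)$. By reflection, $\mcB$ is holomorphic for $|j|<|j_*|$. The argument of the previous paragraph, applied along the segment from $h=0$ to $h=i$, shows that $\mcB$ is singular at $j_*$.
\end{proof}

\appendix

\section{Elliptic integrals}
The formulas \eqref{gauss}, \eqref{logF} and \eqref{nome} are classical, cf.\ Borwein \& Borwein \cite[Chapters 1 and 2]{BB}. Put
\[ G(w):=\big\langle(1-w\sin^2t)^{-1/2}\big\rangle,\qquad F(w):=G(1-w). \]
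The function $G$ is holomorphic on $\C\setminus[1,\infty)$ and has a logarithmic singularity at $1$. Gauss's transformation reads
\begin{equation}\label{gauss}
F(w)=\Big\langle\Big(\big(\tfrac{1+\sqrt w}2\big)^2\cos^2t+\sqrt w\,\sin^2t\Big)^{-1/2}\Big\rangle,\qquad w>0,
\end{equation}
and
\begin{equation}\label{logF}
F(w)+\frac1\pi G(w)\log w\quad\text{is holomorphic for }|w|<1.
\end{equation}
The period ratio and the nome are
\begin{equation}\label{tau}
\tau:=i\,\frac{G(w)}{F(w)},\qquad q:=e^{i\pi\tau}.
\end{equation}
The nome is holomorphic near $w=1$ and satisfies
\begin{equation}\label{nome}
q=\frac{1-w}{16}+O\big((1-w)^2\big),\qquad d\log q=-\frac{dw}{w(1-w)F^2}.
\end{equation}

\begin{lemm}\label{argF}
The function $F$ continues analytically and without zeros to $w=\rho e^{i\phi}$ with $0<\rho\le1$ and $|\phi|<2\pi$. For $\phi>0$ we have $\arg F\in[-\frac\phi4,0)$, and for $\phi<0$ we have $\arg F\in(0,-\frac\phi4]$. For $\rho=1$ we have $\arg F=-\frac\phi4$.
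\end{lemm}

\begin{proof}
By symmetry assume $\phi>0$. Then $\sqrt w$ has argument $\frac\phi2<\pi$ and modulus at most $1$. So $(1+\sqrt w)^2$ has argument in $(0,\frac\phi2]$, with equality for $\rho=1$. The base in \eqref{gauss} therefore lies in the convex cone of arguments $(0,\frac\phi2]$. Hence \eqref{gauss} provides the continuation, and its integrand has argument in $[-\frac\phi4,0)$.
\end{proof}

\begin{lemm}\label{maptau}
The function $\tau$ maps $X$ conformally onto the ideal hyperbolic quadrilateral with vertices $-\frac12,0,\frac12,\infty$. The vertex $\infty$ corresponds to $(\rho,\phi)=(1,0)$. The sign of $\rep\tau$ is opposite to that of $\phi$, and $\rep\tau=\mp\frac12$ on the arcs $\rho=1$, $0<\pm\phi<2\pi$.
\end{lemm}

\begin{proof}
The inverse of $\tau$ is $w=1-\lambda(\tau)$, where $\lambda$ is the modular function. It is classical \cite[Chapter 7]{Ah} that $\lambda$ maps the ideal triangle with vertices $0,1,\infty$ conformally onto the upper half-plane, sending the vertices to $1,\infty,0$. The axis of symmetry $\rep\tau=\frac12$ goes to $|w|=1$. So the half $\rep\tau<\frac12$ of this triangle corresponds to $\rho<1$, $-\pi<\phi<0$.

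Reflection in the side joining $0$ and $1$ extends this to a correspondence between the ideal triangle with vertices $0,\frac12,\infty$ and the region $-2\pi<\phi<0$. Reflection in the imaginary axis gives the other half of $X$.
\end{proof}

\section{Polynomial coefficients}
The first coefficients of the normal form are
\[ B_1=-\frac x4,\qquad B_2=\frac{1-x^2}{16},\qquad B_3=\frac{5x(1-x^2)}{128},\qquad B_4=\frac{3(1-x^2)(11x^2-3)}{1024}. \]
Those of the regular part of the period ratio are
\[ s_1=\frac{3x}4,\qquad s_2=\frac{15x^2-8}{32},\qquad s_3=\frac{5x(11x^2-9)}{128}. \]
Up to constant factors, $\Pi_1,\dots,\Pi_4$ are
\[ 1+r,\qquad(1-r)^2,\qquad(1-r)^2(1+r),\qquad(1-r)^2(11+10r+11r^2). \]

\end{document}
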